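# The involution on rational pseudoisotopy: a short proof by averaging

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bustamante, Farrell and Jiang computed the eigenspaces of the canonical involution on the rational stable pseudoisotopy groups of a simply connected manifold. We give a short proof of their theorem. We average Goodwillie's map from A-theory to the equivariant homology of the free loop space, so that it anticommutes with the involutions by construction. That the average is still an isomorphism need only be checked on suspensions, where it is a calculation with $1\times1$ matrices. The remaining signs follow from naturality.

## 1. Introduction

Homology has rational coefficients unless stated otherwise. For a vector space $V$ with an involution, $V^\pm$ denotes its $(\pm1)$-eigenspace. We consider three involutions.

**Pseudoisotopies.** Let $M$ be a compact smooth manifold and $I=[0,1]$. Let $P(M)$ be the group of diffeomorphisms of $M\times I$ fixing $M\times0\cup\partial M\times I$ pointwise. It has the involution
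$$\iota(f)=rfr\circ(f_1^{-1}\times \mathrm{id}_I),\qquad r(x,t)=(x,1-t),\quad f_1=f|_{M\times1}.$$
Put $\mathscr P(M)=\operatorname{colim}_kP(M\times I^k)$ and $P_i(M)=\pi_i\mathscr P(M)\otimes\mathbb Q$. Stabilization anticommutes with $\iota$ on homotopy groups [H]. So the maps $(-1)^{\dim M+k}\iota$ on $\pi_iP(M\times I^k)$ define an involution $\iota^S$ of $P_i(M)$.

**A-theory.** Put $A_n(X)=\pi_nA(X)\otimes\mathbb Q$, where $A$ is Waldhausen's functor. Let $\tau=\tau_\varepsilon$ be Vogell's involution for the trivial fibration $X\times S^0$. For pointed $X$ there is a $\tau$-invariant splitting $A_n(X)=A_n(*)\oplus\tilde A_n(X)$.

**Free loops.** Let $LX=\mathrm{Map}(S^1,X)$. Complex conjugation on $S^1$ and on $ES^1=S^\infty$ gives an involution $T$ of $ES^1\times_{S^1}LX$, and hence of $H_n^{S^1}(LX,*)$.

**Theorem 1** (Bustamante–Farrell–Jiang [BFJ, Theorem 1.1]). *Let $M$ be a simply connected compact smooth manifold and let $i\ge0$. Put $\delta_i=1$ if $i\equiv3\pmod 4$, and $\delta_i=0$ otherwise. Then*
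$$
\begin{aligned}
\dim P_i(M)^+&=\dim A_{i+2}(M)^-\\
&=\delta_i+\dim H^{S^1}_{i+1}(LM,*)^+,\\[2pt]
\dim P_i(M)^-&=\dim A_{i+2}(M)^+-\dim H_{i+2}(M)\\
&=\dim H^{S^1}_{i+1}(LM,*)^--\dim H_{i+2}(M).
\end{aligned}
$$

### Previous work

Without the involutions, these groups were determined by Waldhausen, Burghelea, Burghelea–Fiedorowicz and Goodwillie. Vogell [V] related $\iota$ to a version of $\tau$ twisted by the tangent bundle. Starting from these results, the proof in [BFJ] has three parts.

1. It identifies $\tau$ with the matrix involution of Burghelea–Fiedorowicz [BF1], through a chain of simplicial categories of modules with duality data. It then applies Lodder's theorem on Hermitian K-theory and dihedral homology [Lo], and Dunn's theorem on dihedral homology and $O(2)$-equivariant homology [D].
2. It removes the tangential twist by linearization and a Thom class, following a suggestion of K. Moi.
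3. It computes the involution on the stable homotopy summand of $A(M)$. For this it analyses Waldhausen's Gauss map, its behaviour under two stabilizations, and the passage to a tubular neighbourhood.

Later work compares these involutions with that of Weiss–Williams [ME, §5] and uses trace methods in related calculations [LM]. I know of no other proof of Theorem 1 in full.

### What is new

The contribution of this paper is the proof. Part 1, including the theorems of Lodder and Dunn, is replaced by two short lemmas about units and an averaging argument. This gives a slightly stronger result than [BFJ, Theorem 2.1], where the isomorphism is chosen by counting dimensions.

**Theorem 2.** *For every simply connected pointed space $X$ and every $n\geq0$ there is an isomorphism*
$$\phi:\tilde A_{n+1}(X)\longrightarrow H_n^{S^1}(LX,*),$$
*natural in $X$, such that $\phi\tau=-T\phi$.*

Parts 2 and 3 are each replaced by a short naturality argument (Lemmas 5 and 6). No Hermitian K-theory, dihedral homology or Gauss map appears, and we need no formula for Goodwillie's isomorphism.

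No result proved in [BFJ] is assumed. We quote the classical theorems listed in §2, on which [BFJ] also rests, and some textbook facts. Studying $A(X)$ first on suspensions goes back to Carlsson–Cohen–Goodwillie–Hsiang [CCGH], and resolution by free objects is a standard device in this subject.

## 2. Classical results used

We write a simply connected pointed space as $X\simeq BG$, where $G\simeq\Omega X$ is a connected simplicial group. In speaking of natural maps of spaces or spectra, we allow natural weak equivalences to be inverted.

**(A) Linearization** [W1, §2]. Let $\mathcal G_k$ be the monoid of stable $G$-equivariant self-equivalences of $\bigvee_kG_+$. Then $A(BG)\simeq\mathbb Z\times B\mathcal G_\infty^+$. The monoid $\mathcal G_1$ consists of the invertible components of $Q(G_+)=\Omega^\infty\Sigma^\infty G_+$.

For a simplicial ring $R$ one has $K(R)=\mathbb Z\times B\widehat{GL}(R)^+$, where $\widehat{GL}(R)$ consists of the matrices that are invertible over $\pi_0R$. The natural linearization map $A(BG)\to K(\mathbb Z[G])$ is a rational equivalence.

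**(B) The definition of $\tau$** [V, §1]. Let $\mathcal D_k^{l,m}(G)$ be the category of triples $(Y,Y',e)$ of the following kind. The objects $Y$ and $Y'$ are free pointed simplicial $G$-sets, equivalent to $\bigvee_kS^l\wedge G_+$ and $\bigvee_kS^m\wedge G_+$ respectively. The map
$$e:Y\wedge Y'\to S^{l+m}\wedge G_+$$
is a duality map, equivariant for the action $x\cdot(g,h)=h^{-1}xg$ of $G\times G$ on $G$. A morphism to $(Z,Z',e')$ is a pair of weak equivalences $f:Y\to Z$ and $f':Z'\to Y'$ with $e'(f\wedge1)=e(1\wedge f')$.

Remembering only $Y$ gives an equivalence $\operatorname{colim}_{l,m}|\mathcal D_k^{l,m}(G)|\simeq B\mathcal G_k$. The involution $\tau$ is induced by exchanging $Y$ and $Y'$, while composing $e$ with inversion in $G$ and a reordering of the sphere coordinates. The construction commutes with extension along homomorphisms of groups, so $\tau$ is a natural map of spaces.

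**(C) Goodwillie's theorem** [G1, G2]. Let $R$ be a simplicial ring with $\pi_0R=\mathbb Z$. Write $HC(R)$ for the cyclic homology spectrum of $R\otimes\mathbb Q$. A tilde on $K$ or $HC$ denotes the summand complementary to the value at $\mathbb Z$. There is a natural equivalence of spectra
$$\theta:\tilde K(R)_{\mathbb Q}\xrightarrow{\ \simeq\ }\Sigma\widetilde{HC}(R).$$
See also [R] for a treatment of Goodwillie's theorem in the language of spectra.

Moreover, $HC(\mathbb Z[G])$ is naturally equivalent to the rational chains on $ES^1\times_{S^1}LBG$ [G1, BF2]. The inclusion of cyclic $0$-chains gives a map
$$j:\pi_nR\otimes\mathbb Q\to\widetilde{HC}_n(R)\qquad(n\ge1).$$
For $R=\mathbb Z[G]$ this is the map $H_n(\Omega X)\to H_n^{S^1}(LX,*)$ induced by $\Omega X\subset LX$.

**(D) The integers** [Bo, FH]. For $i\ge0$, the space $K_{i+2}(\mathbb Z)\otimes\mathbb Q$ has dimension $\delta_i$. The automorphism $g\mapsto(g^t)^{-1}$ of $GL(\mathbb Z)$ acts on it by $-1$.

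**(E) Waldhausen's and Vogell's geometric theorems.** There is an injection
$$\alpha:H_n(X)=\pi_n^s(X_+)\otimes\mathbb Q\to A_n(X),$$
natural in the space $X$. Let $M$ be a compact smooth manifold of even dimension $d\gg i$, and let $\mathcal H(M)$ be the space of partitions of $M\times I$ into two h-cobordisms. There is an exact sequence
$$0\to H_{i+2}(M)\xrightarrow{\alpha}A_{i+2}(M)\xrightarrow{\gamma}\pi_{i+1}\mathcal H(M)\otimes\mathbb Q\to0. \tag{1}$$
The equivalence $\Omega\mathcal H(M)\simeq P(M)$ identifies the last group with $P_i(M)$. These facts are due to Waldhausen [W2, W4, WJR], together with Igusa's stability theorem [I].

Let $\rho$ be the involution of $\mathcal H(M)$ that turns a partition upside down. Let $\xi$ be the sphere bundle of $TM\oplus\mathbb R$, with its canonical section. Write $\xi_\#$ for the self-map of $A(M)$ given by fibrewise smash product with $\xi$. Vogell's twisted involution is $\tau_\xi=\xi_\#\tau$ [V, Proposition 2.5], and it satisfies
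$$\gamma\,\xi_\#\tau=\rho\,\gamma \tag{2}$$
by [V, p. 299 and Corollary 2.10].

## 3. Proof of Theorem 2

Let $n\ge1$. A class $a\in\pi_n^s(G_+)$ gives a family of units $1+a\in\pi_n\mathcal G_1=\pi_{n+1}B\mathcal G_1$. Rationally this defines a homomorphism
$$u:H_n(G)\to\tilde A_{n+1}(BG).$$
It lands in the reduced summand because $H_n(*)=0$. The same formula defines $u:\pi_nR\to\tilde K_{n+1}(R)$ for a simplicial ring with $\pi_0R=\mathbb Z$. The two maps correspond under linearization.

Let $\chi$ be the map induced by inversion in $G$. Inversion corresponds to reversal of based loops, so
$$Tj=j\chi. \tag{3}$$

### 3.1. The dual of a unit

**Lemma 3.** *We have $\tau u=-u\chi$.*

*Proof.* Let $a\in\pi_n^s(G_+)$. By (B), the class of $1+a$ lifts to a map $S^{n+1}\to|\mathcal D_1^{l,m}(G)|$ for large $l,m$, based at the standard pairing $e(g,h)=h^{-1}g$. This map gives two families $Y,Y'$ of $G$-spaces over $S^{n+1}$, with a fibrewise duality map between them.

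(To form the families, take homotopy colimits over the twisted arrow category, whose realization is a subdivision of $|\mathcal D_1^{l,m}(G)|$. Assign to an arrow $(Y,Y',e)\to(Z,Z',e')$ the paired objects $Y,Z'$. Both then depend covariantly on the arrow.)

The stable clutching function of $Y$ is $1+a$. Let $1+b$ be that of $Y'$. Since $\tau$ exchanges the two families, $\tau u(a)=u(b)$.

A stable equivariant pairing $G_+\wedge G_+\to G_+$ is determined by its value at $(1,1)$, which is a point of $Q(G_+)$. Trivialize both families over each hemisphere. There the value of the pairing is homotopic to the constant $1$. Comparing the two trivializations along the equator gives
$$(1+\chi b)(1+a)\simeq1\qquad\text{as maps }S^n\to Q(G_+).$$
Pointwise multiplication induces addition on $\pi_n(Q(G_+),1)$. Hence $\chi b+a=0$, that is, $b=-\chi a$. ∎

### 3.2. Units generate for suspensions

**Lemma 4.**

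(a) *For each $n\ge1$ there is a constant $c_n\in\mathbb Q^\times$ such that $\theta u=c_nj$ on $\pi_nR\otimes\mathbb Q$, for every simplicial ring $R$ with $\pi_0R=\mathbb Z$.*

(b) *If $X$ is the suspension of a connected space, then $u:H_n(\Omega X)\to\tilde A_{n+1}(X)$ is onto.*

*Proof.* For a connected pointed simplicial set $W$, let $R_W$ be the tensor ring on $\tilde{\mathbb Z}[W]$, and put $V=\tilde{\mathbb Q}[W]$. The reduced cyclic homology of a tensor algebra over $\mathbb Q$ is concentrated in degree zero, where it is the space of nonempty cyclic words [L, Theorem 3.1.6]. Applying this in each simplicial degree gives
$$\widetilde{HC}_n(R_W)=\bigoplus_{m\ge1}\pi_n\big((V^{\otimes m})_{C_m}\big), \tag{4}$$
where $C_m$ permutes the factors cyclically. The map $j$ is induced by the projections $V^{\otimes m}\to(V^{\otimes m})_{C_m}$. These split over $\mathbb Q$, so $j$ is onto for $R_W$.

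(a) Let $U=R_{S^n}$, where $S^n=\Delta^n/\partial\Delta^n$, and let $x\in\pi_nU\cong\mathbb Z$ be the generator. Every $a\in\pi_nR$ is the image of $x$ under a ring map $U\to R$. By naturality it suffices to prove the formula for $x$.

By (4), $\widetilde{HC}_n(U)$ is one-dimensional and spanned by $j(x)$. Since $\theta$ is an isomorphism, it remains to see that $u(x)$ generates $\tilde K_{n+1}(U)$.

This is the usual calculation of the first relative K-group (cf. [W1, §1]). The split map $\widehat{GL}(U)\to GL(\mathbb Z)$ has an $(n-1)$-connected kernel, whose $n$th homotopy group is the group $M(\mathbb Z)$ of finite integer matrices. The plus construction preserves homology, and $K(U)\simeq K(\mathbb Z)\times\tilde K(U)$. So the Hurewicz theorem and the Serre spectral sequence give
$$\tilde K_{n+1}(U)\cong H_{n+1}\big(B\widehat{GL}(U),BGL(\mathbb Z);\mathbb Z\big)\cong M(\mathbb Z)_{GL(\mathbb Z)}.$$
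These coinvariants under conjugation are generated by the matrix unit $E_{11}$, which corresponds to $u(x)$.

(b) Let $X=\Sigma W$. By the James–Milnor theorem, $G$ is weakly equivalent to the free monoid on the pointed simplicial set $W$. The monoid ring of this free monoid is $R_W$. Hence $j$ is onto for $\mathbb Z[G]$, and so is $u=c_n\theta^{-1}j$. ∎

### 3.3. Averaging

For $X=BG$ put $E(X)=\Omega^\infty\Sigma\widetilde{HC}(\mathbb Z[G])$. By (C), this is a simply connected rational infinite loop space with
$$\pi_{n+1}E(X)=H_n^{S^1}(LX,*),$$
and $T$ acts naturally on it. By (A) and (C) we have a natural map $\theta:A(X)\to E(X)$. Its restriction to the homotopy fibre $\tilde A(X)$ of $A(X)\to A(*)$ is a rationalization.

Using subtraction in $E(X)$, define the natural map
$$\phi=\theta-T\theta\tau:\ A(X)\to E(X).$$
On homotopy groups, $\phi\tau=\theta\tau-T\theta=-T\phi$.

Since $E(X)$ is rational, the restriction of $\phi$ to $\tilde A(X)$ factors as $\psi\theta$ for a natural self-map $\psi$ of $E(X)$. It remains to prove that $\psi$ is an equivalence.

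*Step 1: suspensions.* Lemma 3, Lemma 4(a) and (3) give
$$\phi u=\theta u+T\theta u\chi=c_n(j+Tj\chi)=2c_nj=2\theta u.$$
If $X$ is the suspension of a connected space, then $u$ is onto by Lemma 4(b). So $\psi$ induces multiplication by $2$ on every homotopy group of $E(X)$, and is an equivalence.

*Step 2: all simply connected spaces.* Let $FG$ be Milnor's free simplicial group on the pointed simplicial set underlying $G$. It is connected, and $BFG\simeq\Sigma G$. The groups $F^{p+1}G$, for $p\ge0$, form the standard simplicial resolution of $G$. The augmentation $|F^{\bullet+1}G|\to G$ is a weak equivalence, because the underlying augmented object in pointed simplicial sets has an extra degeneracy.

The cyclic complex of $\mathbb Q[G]$ is built from the simplicial vector spaces $\mathbb Q[G^{q+1}]$, so it commutes with realization in $G$. The functor $\Omega^\infty$ commutes with realization of connective spectra. Therefore
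$$\big|\,[p]\mapsto E(BF^{p+1}G)\,\big|\xrightarrow{\ \simeq\ }E(BG).$$
By Step 1, $\psi$ is an equivalence in each simplicial degree on the left. By naturality it is an equivalence on the right. This proves Theorem 2. ∎

## 4. Proof of Theorem 1

### 4.1. Two consequences of naturality

**Lemma 5.** *Let $X$ be simply connected, and let $\xi$ be an $S^d$-fibration over $X$ with a section. Then $\xi_\#=(-1)^d$ on $A_n(X)$.*

*Proof.* Fibrewise suspension induces $-1$ on A-theory, by additivity [W3, Proposition 1.6.2]. So the lemma holds for trivial $\xi$. After suspending $\xi$ if necessary, we may also assume that $d$ is odd.

Let $B_d$ classify oriented $S^d$-fibrations with a section. It is simply connected, and $\pi_{q+1}B_d=\pi_{q+d}S^d$ is finite for $q\ge1$. Thus the projection $p:X\times B_d\to X$ is a rational equivalence of simply connected spaces. By (A) and (C), it induces an isomorphism on $A_n$.

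Let $\eta$ be the universal fibration, pulled back to $X\times B_d$. For any section $s$ of $p$ we have $s_*(s^*\eta)_\#=\eta_\#s_*$, since fibrewise smash product commutes with pushing a retractive space forward. As $s_*=p_*^{-1}$, it follows that
$$(s^*\eta)_\#=p_*\,\eta_\#\,p_*^{-1},$$
which is independent of $s$. Since $\xi$ is orientable, both $\xi$ and the trivial fibration have the form $s^*\eta$. ∎

**Lemma 6.** *Let $X$ be a simply connected finite complex and $n\ge2$. If $\tau$ preserves the image of $\alpha:H_n(X)\to A_n(X)$, then it is the identity on that image.*

*Proof.* Since $H_n(*)=0$, the map $\alpha$ takes values in $\tilde A_n$ for every space.

By Lemma 4(b), $\tilde A_n(S^n)=u\big(H_{n-1}(\Omega S^n)\big)$. The group $H_{n-1}(\Omega S^n)$ is spanned by a spherical class, so $\chi=-1$ on it. By Lemma 3, $\tau$ is the identity on $\tilde A_n(S^n)$. Thus $\tau\alpha=\alpha$ on $H_n(S^n)$. The same holds on $H_n(K(\mathbb Z,n))$, because $H_n(S^n)$ maps onto it.

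Now let $x\in H_n(X)$ and write $\tau\alpha x=\alpha y$. For every map $f:X\to K(\mathbb Z,n)$, naturality gives
$$\alpha f_*y=\tau\alpha f_*x=\alpha f_*x.$$
As $\alpha$ is injective, $f_*(y-x)=0$. Hence every class in $H^n(X;\mathbb Z)$ vanishes on $y-x$, and so $y=x$. ∎

### 4.2. From pseudoisotopies to A-theory

Replacing $M$ by $M\times I^k$ changes none of the groups or involutions in Theorem 1. So assume that $d=\dim M$ is even and large compared with $i$. Then $\iota^S=\iota$.

Under $\Omega\mathcal H(M)\simeq P(M)$, the involution $\rho$ corresponds to $-\iota$ on homotopy groups (cf. [V, Proposition 2.2]). We recall the reason for this sign.

Extend a loop of partitions, based at $M\times\frac12$, to an isotopy of $M\times I$ relative to its boundary. The final diffeomorphism preserves the two halves. Let $f$ and $g$ be its rescaled restrictions to the lower and upper half. The equivalence $\Omega\mathcal H(M)\simeq P(M)$ sends the loop to $f$, and the upside-down loop to $rgr$. Now $\iota(rgr)=g\circ(f_1^{-1}\times\mathrm{id})$. Writing $\cup$ for stacking a lower and an upper half, the final diffeomorphism is therefore
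$$\big(\mathrm{id}\cup\iota(rgr)\big)\circ\big(f\cup(f_1\times\mathrm{id})\big)\ \simeq\ \iota(rgr)\circ f.$$
It is also isotopic to the identity, by construction. The same holds in families, so $\iota\rho=-1$.

By Lemma 5, $\xi_\#=1$. Equation (2) now reads
$$\gamma\tau=-\iota^S\gamma.$$
In particular $\tau$ preserves $\ker\gamma=\operatorname{im}\alpha$, and by Lemma 6 it is the identity there. Taking eigenspaces in (1) gives
$$P_i(M)^+\cong A_{i+2}(M)^-,\qquad P_i(M)^-\cong A_{i+2}(M)^+/\alpha H_{i+2}(M). \tag{5}$$

### 4.3. From A-theory to free loops

For the trivial group $G$, reduced integral homology sends a triple $(Y,Y',e)$ as in (B) to a pair of mutually dual lattices, and $\tau$ exchanges them. So linearization $A(*)\to K(\mathbb Z)$ carries $\tau$ to the involution induced by $g\mapsto(g^t)^{-1}$. By (A) and (D), $A_{i+2}(*)$ has dimension $\delta_i$ and $\tau=-1$ on it.

Combining this with Theorem 2, we obtain
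$$A_{i+2}(M)^-\cong\mathbb Q^{\delta_i}\oplus H^{S^1}_{i+1}(LM,*)^+,\qquad A_{i+2}(M)^+\cong H^{S^1}_{i+1}(LM,*)^-. \tag{6}$$
Since $\alpha$ is injective, taking dimensions in (5) and (6) gives all four equalities of Theorem 1. ∎
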